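\documentclass{amsart}
\usepackage{amssymb}
\newcommand\RR{\mathbb{R}}
\newcommand\Cinf{C^\infty}
\newcommand\Sch{\mathcal S}
\newcommand\E{\mathcal E}
\newcommand\A{\mathcal A}
\newcommand\N{\mathcal N}
\newcommand\T{\mathcal T}
\newcommand\Rad{\mathcal R}
\newcommand\Sym{\mathbf S}
\newcommand\XXb{X^2_{\mathrm b}}
\newcommand\Ls{L^\sharp}
\newcommand\pa{\partial}
\newcommand\ep{\epsilon}
\newcommand\ang[1]{\langle #1\rangle}
\DeclareMathOperator\Op{Op}
\DeclareMathOperator\WF{WF}
\DeclareMathOperator\supp{supp}
\DeclareMathOperator\spr{sp}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem*{main}{Main Results}
\theoremstyle{definition}
\newtheorem{Def}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[The three-body resolvent]{The spectral projections and the resolvent for three-body potentials on scattering manifolds}
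\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a compact manifold with boundary carrying a scattering metric. For $V\in x^2\Cinf(X)$, Hassell and Vasy described the kernels of the spectral projections and of the limiting resolvent of $\Delta+V$ by means of Legendre distributions. We extend their theorem to potentials of three-body type. These do not decay along a totally geodesic submanifold $C\subset\pa X$, and have inverse square tails in the directions normal to it. Away from $C$, and uniformly as the two variables tend to infinity at any relative rate, the resolvent kernel is the sum of a two-body kernel, finitely many oscillatory integrals indexed by sequences of collisions, and a term that is an outgoing spherical wave in both variables. Nothing is assumed about bound states or threshold resonances of the subsystems.

For rapidly decreasing interactions each new term is a Legendre conic pair associated to broken geodesics, and we compute its orders. This requires a non-focusing condition, which holds if $\pa X$ has sectional curvature at most one, and so in the Euclidean three-body problem.
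\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the kernels of the resolvent and the spectral projections of $H=\Delta+V$ at positive energy, for potentials which fail to decay in some directions. The underlying space is a compact connected manifold $X$ of dimension $n\ge2$, with boundary $Y$, and with a scattering metric in the sense of Melrose \cite{Me}. Thus near $Y$
$$
g=\frac{dx^2}{x^4}+\frac{h'}{x^2},
$$
where $x$ defines $Y$ and the smooth symmetric tensor $h'$ restricts to a metric $h$ on $Y$. We put $r=1/x$.

For real $V\in x^2\Cinf(X)$, which we call the two-body case, Hassell and Vasy \cite{HV1} proved that $R(\lambda^2+i0)$ is the sum of a scattering pseudodifferential operator, an intersecting Legendre distribution, and a Legendre distribution on the b-double space $\XXb=[X^2;Y^2]$ associated to a conic pair $(L_+,\Ls)$. The spectral projection is a conic pair of the same kind. Here $L_+$ is made of geodesics of the asymptotic cone, and $\Ls$ corresponds to the oscillation $e^{i\lambda(r+r')}$. They name the many-body problem as one motivation for their work. We extend their theorem to three bodies.

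We use the geometric setting of \cite{V2}. Let $C\subset Y$ be a closed embedded submanifold, with components $C_a$ of codimension $d_a\ge1$. \emph{Throughout, $C$ is assumed totally geodesic.} Let $\rho$ be a defining function for the lift of $Y$ to the blown-up space $[X;C]$. We consider real potentials
\begin{equation}\label{V}
V\in\rho^2\Cinf([X;C]).
\end{equation}
When $C$ is empty this is the hypothesis of \cite{HV1}. We say that $V$ has \emph{rapidly decreasing interactions} if it differs from an element of $x^2\Cinf(X)$ by a function vanishing to infinite order at $\rho=0$.

The basic example is $\RR^n$ with subspaces $X_a$ that meet pairwise only at the origin. Here $C_a$ is the sphere at infinity of $X_a$, and $V=\sum_aV_a(z^a)$, where $z^a$ is the component of $z$ orthogonal to $X_a$. Then \eqref{V} holds if the $V_a$ are classical symbols of order $-2$, and the interactions are rapidly decreasing if the $V_a$ are Schwartz.

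The precise statements are Theorems~\ref{thm:res} and~\ref{thm:leg} and Corollary~\ref{cor:sp}. In outline they read as follows.

\begin{main}
Let $V$ satisfy \eqref{V}, let $\lambda>0$, and let $\chi\in\Cinf(X)$ vanish near $C$.

(1) There is a two-body outgoing resolvent $R_0$ such that
$$
\chi R(\lambda^2+i0)\chi=\chi R_0\chi+\sum_\alpha R_\alpha+e^{i\lambda(r+r')}(rr')^{-\frac{n-1}2}a^\sharp,\qquad a^\sharp\in\Cinf(X^2).
$$
The sum is over finitely many words $\alpha=(a_1,\dots,a_j)$. The term $R_\alpha$ is an oscillatory integral, with conormal amplitude, which describes successive collisions at $C_{a_1},\dots,C_{a_j}$.

(2) Suppose that the interactions are rapidly decreasing, and that $h$ has sectional curvature at most one, or more generally that $C$ is non-focusing (Definition~\ref{def:nf}). Then $R_\alpha$ is a Legendre distribution on $\XXb$ associated to the conic pair $(L_\alpha,\Ls)$, where $L_\alpha$ is made of broken geodesics with itinerary $\alpha$. Its order at $L_\alpha$ is
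$$
-\frac12+\sum_{i=1}^j\frac{d_{a_i}-1}2 ,
$$
and its other orders are those of the two-body resolvent.

(3) The spectral projection has the corresponding structure.
\end{main}

For three particles in $\RR^3$ we have $n=6$ and $d_a=3$. Where $r\sim r'$, a wave that has undergone $j$ collisions then has size $r^{-5/2-j}$, and the wave on $\Ls$ has size $r^{-5}$. Part (2) describes the transition between them to all orders.

\

The theorem of \cite{HV1} rests on the work of Melrose and Zworski \cite{MZ}. It has been extended to long range perturbations of gravitational type \cite{HV2}, to high energy \cite{HW} and to low energy \cite{GHS}. The forward structure of two-body plane waves was recently made explicit in \cite{LOSZ}. In these papers the potential is smooth on $X$ near the boundary, which excludes three-body potentials.

On the three-body side, leading asymptotics for multiple scattering go back to Faddeev and Merkuriev \cite{FM}. For Schwartz pair potentials on $\RR^n$, Vasy \cite{V1} and Hassell \cite{Ha} analyzed outgoing solutions, distorted plane waves and the free-to-free scattering matrix in terms of broken geodesics. These are the closest antecedents of (2). For potentials with tails, including Coulomb tails, there are wavefront set and Sobolev estimates \cite{GIS,V2,VW,Ma}. As far as we know, the kernel of the three-body resolvent has not been described to all orders with both variables tending to infinity, even on $\RR^n$.

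Our proof takes the two-body theorem as input and has two further steps. The first is a parametrix for one collision. It removes the tail of the potential by transport equations, in the manner of Isozaki and Kitada \cite{IK}, and treats the remainder with the subsystem resolvent. As in Faddeev's multiple scattering series, this parametrix is iterated. After finitely many steps the error is nearly radial and outgoing. The second step is a Mourre estimate, which shows that off $C$ such an error produces only a spherical wave. Subsystem resolvents therefore appear only at strictly positive energies, and this is why no spectral hypothesis is needed.

We do not describe the full kernel over $C$ itself, where bound states and thresholds do matter; see Remark~\ref{rem:overC} for what the proof gives there. Nor do we treat Coulomb tails or more than three bodies.

Section~\ref{sec:geo} contains the geometry, and Section~\ref{sec:two} puts the two-body theorem in the form we need. The two steps above are carried out in Sections~\ref{sec:coll} and~\ref{sec:rad} respectively. The main results are proved in Sections~\ref{sec:res} and~\ref{sec:leg}.

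\

{\it Notation and conventions.} The Laplacian is positive, $\lambda>0$ is fixed, $P=H-\lambda^2$ and $R=R(\lambda^2+i0)$. We write $\Sch=\dot C^\infty(X)$, with dual $\Sch'$, and
$$
\E=e^{i\lambda r}r^{-\frac{n-1}2}\Cinf(X),\qquad \E^2=e^{i\lambda(r+r')}(rr')^{-\frac{n-1}2}\Cinf(X^2).
$$
Primed variables refer to the right factor of $X^2$. An operator is \emph{residual} if its kernel is in $\dot C^\infty(X^2)$, and $\equiv$ denotes equality modulo residual operators. Transposes refer to the bilinear pairing $(u,u')=\int uu'\,dg$, so that $R^t=R$. We use the scattering calculus and wavefront set of \cite{Me}. We also use the fact that $H$ has no positive eigenvalues; see \cite{FH} for $\RR^n$ and \cite{V2} in general.

\section{The geometry of broken rays}\label{sec:geo}

Let $\Gamma=(0,\infty)_r\times Y$, with the cone metric $dr^2+r^2h$. The cone $Z=(0,\infty)\times C$ is totally geodesic, with components $Z_a$. Writing covectors as $\nu\,dr+r\mu\cdot dy$ gives coordinates $(y,\nu,\mu)$ on ${}^{\rm sc}T^*_YX$; our $\nu$ is $-\tau$ in \cite{HV1}. Put
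$$
p=\nu^2+|\mu|_h^2-\lambda^2,\qquad \Sigma=\{p=0\},\qquad \Rad=\{\nu=\lambda,\ \mu=0\}.
$$

Near a point of $C_a$ choose coordinates $y=(y^\parallel,y^\perp)$ such that $C_a=\{y^\perp=0\}$ and the vectors $\pa_{y^\perp}$ form an orthonormal normal frame along $C_a$. With $d=d_a$, set
\begin{equation}\label{coords}
z=(w,v),\qquad w=(r,ry^\parallel)\in\RR^{n-d},\qquad v=ry^\perp\in\RR^d,
\end{equation}
and let $\zeta=(\xi,\eta)$ be the dual variables. Radial covectors have $\eta=0$. At $v=0$,
$$
p=|\eta|^2-\kappa^2,\qquad\kappa^2=\kappa(y^\parallel,\xi)^2=\lambda^2-|\xi|^2 ,
$$
where $|\xi|$ is the length for the metric of $Z$. As $r\to\infty$ with $(y^\parallel,v)$ fixed, $V$ tends to a symbol $\hat V(y^\parallel,v)$ of order $-2$ in $v$. The subsystem Hamiltonian is $\hat H=\Delta_v+\hat V$.

A \emph{ray} is a segment of an integral curve of $H_p$ in $\{p=0\}\subset T^*\Gamma$, and $t$ will denote its duration. A nonradial ray projects to a geodesic of $Y$, with an arclength parameter $s\in(0,\pi)$ for which $\nu=-\lambda\cos s$ and $r\sin s$ is constant. We allow a ray to start or end at infinity, that is, at $s=0$ or $s=\pi$.

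A \emph{broken ray} with itinerary $\alpha=(a_1,\dots,a_j)$, $j\ge0$, is a chain of $j+1$ nonradial rays, its legs, none of which lies in $Z$. The $i$th vertex is required to lie on $Z_{a_i}$, and the restriction of the covector to $TZ$ to be continuous there. Since $Z$ is totally geodesic, no leg is tangent to $Z$. Both $\nu$ and $s$ are continuous at the vertices, so the projection to $Y$ has length at most $\pi$.

Fix $\chi\in\Cinf(X)$ vanishing near $C$. Let $\T\subset\Sigma$ be the set of all covectors on broken rays that start over $Y\cap\supp\chi$.

\begin{lemma}\label{lem:rays}
The number of vertices of a broken ray is bounded. If $\nu_0\in(0,\lambda)$ is close to $\lambda$, then $\nu>-\nu_0$ on the part of $\T$ over some neighbourhood of $C$. The compact set
$$
\Omega=\overline\T\cap\{y\in C,\ |\nu|\le\nu_0\}
$$
contains no covector tangent to $Z$.
\end{lemma}

\begin{proof}
A sufficiently short geodesic of $Y$ with both ends on $C$ lies in $C$. This bounds the number of vertices. The second statement holds because $s$ is bounded below by the time the ray comes near $C$.

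For the third, let $\delta$ be the distance in $S^*Y$ from $S^*C$, truncated at $1$. The geodesic flow preserves $S^*C$ and is uniformly bi-Lipschitz for times up to $\pi$. So $\delta$ changes by a bounded factor along each leg. Over $C$, $\delta$ is comparable to the length of the normal component of the unit covector, which is unchanged at a vertex. Since $\delta$ is bounded below initially, it is bounded below on $\T$.
\end{proof}

A \emph{broken Jacobi field} is a solution of the linearized equations for a broken ray. It consists of an infinitesimal variation of each leg through rays and of vectors $\dot w_i\in TZ$ at the vertices, subject to the linearized matching conditions. We write $J$ for the resulting normal Jacobi field on the legs. If $J=0$ on a leg, then $\dot w_i=0$ at its vertices, because $\dot w_i$ is tangent both to the leg and to $Z$.

\begin{Def}\label{def:nf}
$C$ is \emph{non-focusing} if a broken Jacobi field must have $J=0$ on all legs whenever $J$ vanishes on the first leg and is bounded on the last leg, prolonged to infinity.
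\end{Def}

The next lemma is a curved version of the convexity of length used for linear billiards in \cite{FKM}.

\begin{lemma}\label{lem:nf}
If $h$ has sectional curvature at most one, or if $n=2$, then $C$ is non-focusing.
\end{lemma}

\begin{proof}
The cone has nonpositive curvature. With respect to arclength in $\Gamma$, the function $f=\ang{J,J'}$ therefore satisfies $f'\ge|J'|^2$ on each leg.

Let $e_\pm$ be the unit tangents on the two sides of a vertex, and $\dot e_\pm$ their covariant variations. The one-sided limits of $f$ are $\ang{\dot w_i,\dot e_\pm}$. Now $e_+-e_-$ is normal to $Z$, and $Z$ is totally geodesic, so $\dot e_+-\dot e_-$ is normal too. Hence $f$ is continuous.

Thus $f$ is nondecreasing and initially zero. Since $2f=(|J|^2)'$ and $J$ is bounded on the last leg, $f=0$. So $J'=0$ on every leg. If $J=0$ on one leg, then $\dot w_i=0$ at its end, and therefore $J=0$ on the next.
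\end{proof}

\section{Legendre distributions and the two-body resolvent}\label{sec:two}

We recall the local expressions of \cite[Section 4]{HV1}. Where $\sigma=r'/r$ is bounded they are
\begin{gather}
r^{-\frac{n-1}2}(r')^{\frac k2-e}\int e^{i\lambda r+ir'\varphi(\sigma,y,y',\theta)}\,a(x',\sigma,y,y',\theta)\,d\theta,\tag{I}\\
(rr')^{-\frac{n-1}2}\int_0^\infty\!\!\!\int e^{i\lambda(r+r')+ib\psi(\sigma,\frac b{r'},y,y',\theta)}\,b^{\frac{n+k}2-e}\,a\big(\tfrac1b,\tfrac b{r'},\sigma,y,y',\theta\big)\,d\theta\,\frac{db}b,\tag{II}\\
e^{i\lambda(r+r')}(rr')^{-\frac{n-1}2}a,\qquad a\in\Cinf(\XXb).\tag{III}
\end{gather}
Here $\theta\in\RR^k$, and the amplitudes are smooth and compactly supported, the nonnegative variables ranging over $[0,\infty)$. The part of (II) where $b/r'\ge c>0$ is of type (I).

The phase in (I) is \emph{nondegenerate} if the functions $\pa_\theta\varphi$ have independent differentials where they vanish. In (II) one takes $b/r'$ small and asks the same of $\psi$ and $\pa_\theta\psi$, restricted to $b/r'=0$. In both cases, at $\sigma=0$ the differentials must be independent in the variables $(y',\theta)$ alone.

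Let $I^e(L,\Ls)$ consist of the finite sums of such expressions, and of those with the two factors of $X^2$ exchanged, whose phases are nondegenerate and parametrize the Legendrian $L$. We allow $L$ to be immersed. These are the Legendre conic pairs of \cite{HV1} with orders $e-\frac12$ at $L$, $\frac{n-2}2$ at $\Ls$, and $\frac{n-1}2$ at the left and right boundaries.

Let $L_+$ be the set of pairs consisting of the final covector and minus the initial covector of a ray, taken modulo dilations. Define $L_\alpha$ in the same way from broken rays with itinerary $\alpha$.

\begin{thm}[Hassell--Vasy {\cite[Section 8]{HV1}}]\label{thm:HV}
Let $V_0\in x^2\Cinf(X)$ be real and let $P_0=\Delta+V_0-\lambda^2$. Then $R_0=(P_0-i0)^{-1}$ is the sum of an element of $\Psi^{-2,0}_{\rm sc}(X)$, an intersecting Legendre distribution of order $-\frac12$ associated to $(N^*{\rm diag},L_+)$ and supported near the diagonal of $\XXb$, and an element of $I^0(L_+,\Ls)$.
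\end{thm}

These classes do not depend on the choice of nondegenerate phase functions \cite{MU,MZ,Ha,HV1}. Also $R_0:\Sch\to\E$ is continuous \cite{Me}.

We shall treat the right variable of a kernel as a parameter. For $\mathcal V=\Sch$ or $\Sch'$, let $\E(\mathcal V)$ be the space of kernels $u(z,z')$ such that
$$
z'\longmapsto e^{-i\lambda r'}(r')^{\frac{n-1}2}u(\cdot,z')
$$
is smooth on $X$, up to the boundary, with values in $\mathcal V$. For $\Sch'$ this means that for each $k$ it is $C^k$ into some weighted Sobolev space. Operators act in the variable $z$.

For $u\in\E(\Sch')$, a point lies outside $\WF(u)$ if some scattering operator elliptic there maps $u$ into $\E(\Sch)$. By a \emph{compact} wavefront set we mean a compact subset of ${}^{\rm sc}T^*_YX$, with nothing at fibre infinity.

\begin{lemma}\label{lem:far}
Let $R'\in I^0(L_+,\Ls)$, and let $\mathcal O$ be a bounded neighbourhood of $\Rad$. Then $R'=F+D$, where $F$ is a finite sum of terms of type (I), and:
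\begin{enumerate}
\item $D^t\in\E(\Sch')$ and $\WF(D^t)\subset\mathcal O$.
\item $F^t\in\E(\Sch')$. Its wavefront set is compact and consists of final covectors of the rays parametrized by $F$, traversed backwards.
\item $F$ maps $\Sch$ to $\E$, and $\E(\Sch')$ to itself. The set $\WF(Fu)$ is compact. Each of its points lies in $\Rad$, or is the final covector of a ray parametrized by $F$ whose initial covector lies in $\WF(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put into $D$ the terms (III), the terms (II) and their transposes with $b/\min(r,r')$ small, and the transposes of (I) with $\sigma$ small. What remains is of type (I).

In each expression, remove the spherical wave in the variable serving as parameter. In (II), also take $b/r'$ as variable of integration. The result is a superposition of functions $e^{i\Phi}a$ of the other variable, with $\Phi$ bounded as a symbol of order one and $a$ a symbol of some order. Derivatives in the parameter, up to $\pa X$, only raise the order of $a$. If the parameter has the larger radius, this is because the expression is smooth in its $x$ and $y$. If it has the smaller radius, powers of that radius are dominated by powers of the other.

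By nonstationary phase, the wavefront set of such a family lies in the closure of the values of $d\Phi$. For type (I), only critical points in $\theta$ count. This gives (2). In (II) both partial differentials of the phase are within $O(b/r')$ of $\Rad$, and in (I) the left differential is within $O(\sigma)$ of $\Rad$. This gives (1).

For (3), the mapping properties are read off from (I). The part of $F$ with $\sigma$ small has range microlocalized arbitrarily near $\Rad$. The rest is supported in $r\sim r'$, and nonstationary phase applies to it in both variables.
\end{proof}

Next we isolate the short rays. In a chart \eqref{coords} let $S(t,z,\zeta)$ solve
$$
\pa_tS+p(z,\pa_zS)=0,\qquad S|_{t=0}=z\cdot\zeta,
$$
for bounded $\zeta$ and small $t/r$. By homogeneity $S=z\cdot\zeta-t\,\tilde p(t/r,z/r,\zeta)$, where $\tilde p$ is smooth and equals $p$ at $t=0$.

\begin{lemma}\label{lem:near}
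Let $\mathcal U\subset X$ be a compact subset of the chart, and let $\tau>0$ be small, independently of $V_0$. On $X\times\mathcal U$ we have $R_0=G+R'$, where $R'\in I^0(L_+,\Ls)$ parametrizes only rays with $t\ge\tau r/2$, and $G=G_1+G_2$. Here $G_1\in\Psi^{-2,0}_{\rm sc}$ has symbol $g_1$, and
$$
G_2(z,z')=\frac i{(2\pi)^n}\int_0^\infty\!\!\!\int e^{i(S(t,z,\zeta)-z'\cdot\zeta)}g_2(t,z,\zeta)\,d\zeta\,dt ,
$$
cut off to $r'\sim r$. The amplitude $g_2$ is a classical symbol of order zero in $(t,z)$, supported in $\{t\le\tau r,\ |p|\le\tau^{1/2}\}$. Over the interior of $\mathcal U$ the leading parts satisfy
\begin{equation}\label{g1g2}
p\,g_1+g_2|_{t=0}=1 .
\end{equation}
The wavefront relation of $P_0G-1=-P_0R'$ consists there of rays with $\tau r/2\le t\le\tau r$.
\end{lemma}

\begin{proof}
With $t/r$ as the half-line variable, $S-z'\cdot\zeta$ is a nondegenerate parametrization of $(N^*{\rm diag},L_+)$ for $t\le2\tau r$. Use it for the corresponding terms in Theorem~\ref{thm:HV}. Remove the dependence of the amplitude on $z'$ by Taylor expansion at $z'=\pa_\zeta S$ and integration by parts. Then cut off in $t/r$ between $\tau/2$ and $\tau$.

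Where $|p|\ge\frac12\tau^{1/2}$ we have $\pa_tS\neq0$. Integration by parts in $t$ leaves only boundary terms there, which we put into $G_1$. The same computation shows that off $\Sigma$ the operator $R_0$ is microlocally pseudodifferential, with leading symbol $g_1+g_2|_{t=0}/p$. Since $P_0R_0=1$, this gives \eqref{g1g2} off $\Sigma$, and hence everywhere. Finally, the wavefront relation of $P_0G-1=-P_0R'$ obeys the bounds given by both sides.
\end{proof}

\section{The radiation condition}\label{sec:rad}

We need to know that $R$ cannot lower the radial momentum $\nu$ across any level in $(-\lambda,\lambda)$. For the Euclidean many-body problem, estimates of this kind are due to G\'erard, Isozaki and Skibsted \cite{GIS}. We derive the version we need from abstract Mourre theory.

Let $\mathsf X=\beta(r)r\pa_r$, where $\beta\geq0$ is smooth, is positive exactly for $r>r_0$, and equals $1$ for large $r$. For $|\omega|<\lambda$ put
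$$
A_\omega=e^{i\omega r}\,\frac{\mathsf X-\mathsf X^*}{2i}\,e^{-i\omega r}.
$$
This operator is self-adjoint, and its unitary group preserves $\Sch$ and $H^2$. Since $\mathsf X$ lifts to a smooth vector field on $[X;C]$, all iterated commutators of $H$ with $A_\omega$ are $H$-bounded. For $\omega=0$ the next lemma is the usual Mourre estimate; compare \cite{V2}.

\begin{lemma}\label{lem:mourre}
There are $c>0$ and an open interval $I\ni\lambda^2$ such that
$$
1_I(H)\,i[H,A_\omega]\,1_I(H)\ge c\,1_I(H).
$$
\end{lemma}

\begin{proof}
Up to a second order operator with coefficients $O(x)$, the commutator is $\mathcal C=2\Delta-\mathsf XV-2\omega D_r$. Freeze the coefficients at a point of $C$ and take the Fourier transform in $w$. This gives
$$
\hat P=\hat H-E,\qquad \hat{\mathcal C}=2|\xi|^2-2\omega\nu+(2\Delta_v-v\cdot\pa_v\hat V),
$$
where $E=\lambda^2-|\xi|^2$ and $|\nu|\le|\xi|$. We claim that $\hat{\mathcal C}+M\hat P^2\ge c_0:=\lambda(\lambda-|\omega|)$ for some $M$ independent of $(y^\parallel,\xi)$.

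If not, there are parameters and unit vectors $u_k$ with $\ang{\hat{\mathcal C}u_k,u_k}+k\|\hat Pu_k\|^2<c_0$. Since $\hat{\mathcal C}-|\xi|^2$ is bounded below, we may assume that the parameters converge, that $\hat Pu_k\to0$, and that $u_k\rightharpoonup u$ in $H^2$. Then $(\hat H-E)u=0$. The function $2\hat V+v\cdot\pa_v\hat V$ is relatively compact, so the virial theorem for $u$ gives
$$
\ang{(2\Delta_v-v\cdot\pa_v\hat V)u_k,u_k}\longrightarrow 2E(1-\|u\|^2).
$$
If $E>0$ then $u=0$, since $\hat H$ has no positive eigenvalues. If $E<0$ the convergence is strong, so $\|u\|=1$. Hence
$$
\lim\ang{\hat{\mathcal C}u_k,u_k}\ge2\max(\lambda^2,|\xi|^2)-2|\omega||\xi|\ge2c_0 ,
$$
a contradiction. The claim also holds for the model with zero potential.

Take a quadratic partition of unity, subordinate to balls of radius $L$, with derivatives $O(1/L)$. On each ball far enough out, the coefficients of $\mathcal C$ and $P$ are arbitrarily close to those of a translate of one of the models. For $u$ supported far out we get
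$$
\ang{\mathcal Cu,u}+M\|Pu\|^2\ge c_0\|u\|^2-\big(O(1/L)+o(1)\big)\|u\|_{H^2}^2 .
$$
By ellipticity, $\mathcal C+M'P^2\ge c_0/2-\beta_0$ for some $M'$ and some compactly supported function $\beta_0$. Now $\beta_0$ is $H$-compact and $\lambda^2$ is not an eigenvalue. The lemma follows on shrinking $I$.
\end{proof}

We apply the theorem of Jensen, Mourre and Perry \cite{JMP,Je}. Write $A=A_\omega$, $\Pi_-=1_{(-\infty,0)}(A)$, $\Pi_+=1-\Pi_-$ and $R_\delta=(P-i\delta)^{-1}$. Under the commutator bounds and the estimate just proved, it states that for every $l>1/2$ the operators
\begin{equation}\label{JMP}
\begin{gathered}
\ang A^{-l}R_\delta\ang A^{-l},\qquad \ang A^{l-1}\Pi_-R_\delta\ang A^{-l},\\
\ang A^{-l}R_\delta\Pi_+\ang A^{l-1},\qquad \ang A^{l}\Pi_-R_\delta\Pi_+\ang A^{l}
\end{gathered}
\end{equation}
are bounded uniformly for $0<\delta\le1$, and that the first converges as $\delta\to0$. The bounds depend only on the constants in the hypotheses.

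Let $\A_\omega^{l,l'}\subset\Sch'$ be the space with norm $\|\ang A^l\Pi_-u\|+\|\ang A^{-l'}\Pi_+u\|$, and put
$$
\A_\omega=\bigcup_{l'}\bigcap_l\A_\omega^{l,l'} .
$$
Define $\E(\A_\omega)$ as before, with $l'$ allowed to depend on the number of derivatives in the parameter.

\begin{prop}\label{prop:rad}
Let $|\omega|<\lambda$.
\begin{enumerate}
\item $R$, and multiplication by any element of $\Cinf([X;C])$, act on $\A_\omega$ and on $\E(\A_\omega)$.
\item If $u$ and $Pu$ lie in $\A_\omega$, then $RPu=u$.
\item The bilinear pairing extends to $\A_\omega\times\A_{-\omega}$. It maps $\E(\A_\omega)\times\E(\A_{-\omega})$ to $\E^2$, the two parameters being the variables.
\item An element of $\Sch'$, or of $\E(\Sch')$, with compact wavefront set in $\{\nu>\omega\}$ lies in $\A_\omega$, respectively $\E(\A_\omega)$. In particular $\E\subset\A_\omega$. Conversely, an element of $\A_\omega$ has no wavefront set at finite covectors with $\nu<\omega$.
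\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{JMP}, $R_\delta:\A_\omega^{l,l'}\to\A_\omega^{l-1,l'+1}$ is uniformly bounded for $l,l'\ge1$. By density it converges weakly, and the limit is $R$. A multiplication operator as in (1) has bounded iterated commutators with $A$. Its matrix elements between unit spectral intervals of $A$ therefore decay rapidly off the diagonal, so it is bounded on each $\A_\omega^{l,l'}$. This proves (1). For (2), let $\delta\to0$ in $R_\delta Pu=u+i\delta R_\delta u$. Since $A_\omega^t=-A_{-\omega}$, the spaces $\A_\omega^{l,l'}$ and $\A_{-\omega}^{l',l}$ are dual, which gives (3).

For (4) it is enough to show that a scattering operator $Q$ with compact microsupport in $\{\nu>\omega\}$ maps each weighted Sobolev space continuously to $\bigcap_l\A^{l,l'}_\omega$, for some $l'$. The converse then follows by transposition and (3). Conjugating by $e^{i\omega r}$, we may take $\omega=0$.

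In a chart, $Qu$ is obtained by applying the Fourier transform of $u$, a distribution of finite order in $\zeta$, to $e^{iz\cdot\zeta}q(z,\zeta)$. Here $z\cdot\zeta=r\nu$, with $\nu\ge c>0$ on $\supp q$. On functions supported in large $r$, the operator $A_0$ is diagonalized by multiplying by the square root of the density and taking the Mellin transform in $r$. Let $\varsigma$ be the dual variable. The part of $e^{ir\nu}q$ in $r\sim2^j$ has Mellin transform $O(2^{jN_0})$, for a fixed $N_0$. Unless $\varsigma>0$ and $\varsigma\sim2^j$, integration by parts improves this to $O((2^j+|\varsigma|)^{-\infty})$. The same holds for each derivative in $\zeta$, with a larger $N_0$. Summing over $j$ proves the assertion.
\end{proof}

This section applies equally to $\hat H$ on $\RR^d$, $d\ge1$, at the energy $\kappa^2>0$. The bounds are then locally uniform in $(y^\parallel,\kappa)$.

\section{A single collision}\label{sec:coll}

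Let $\N(\ep)=\{x\le\ep,\ \operatorname{dist}(y,C)\le\ep\}$. Using a cutoff in $\Cinf(X)$, write
$$
V=V_0+W,\qquad V_0\in x^2\Cinf(X),\qquad\supp W\subset\N(\ep).
$$
Thus $P=P_0+W$. If the interactions are rapidly decreasing, we choose $W$ rapidly decreasing in $v$. Let $\phi\in\Cinf(X)$ equal $1$ on $\N(7\ep)$ and be supported in $\N(8\ep)$.

We work in a chart \eqref{coords}. Let $\Sym^{m,\mu}$ be the class of symbols satisfying
$$
|\pa_w^{\gamma}\pa_v^{\gamma'}\pa_\zeta^{\gamma''}a|\lesssim r^{m-|\gamma|}\ang v^{\mu-|\gamma'|}.
$$
All the symbols we quantize are compactly supported in $\zeta$, or independent of it. We use left quantization, and cut off kernels near the diagonal of $\XXb$, which changes them by residual terms. The composition formula holds with successive terms gaining $\ang v^{-1}$ \cite[Section 18.5]{Ho}. They gain $r^{-1}$ if the right factor is a scattering operator.

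Let $\Sym^\mu_*$ consist of the $a\in\Sym^{0,\mu}$ with $w\cdot\pa_wa\in\Sym^{-1/2,\mu+1/2}$. Integrating in $r$ shows that such a symbol differs from its limit $\hat a(y^\parallel,v,\zeta)$ by an element of $\Sym^{-1/2,\mu+1/2}$. If $B=\Op(a)$ we put $\hat B=\hat a(y^\parallel,v,\xi,D_v)$. Classical symbols of order zero in $z$ lie in $\Sym^0_*$, and $W\in\Sym_*^{-2}$ by \eqref{V}.

We record two facts about $K=\Op(k)$, $k\in\Sym^{m,\mu}$. First, let $\Phi$ be a real symbol of order one in $z$, and $a$ a symbol in $z$. Stationary phase gives
\begin{equation}\label{action}
e^{-i\Phi}K(e^{i\Phi}a)\sim\sum_\gamma(\pa_\zeta^\gamma k)(z,d\Phi)\,a_\gamma,\qquad a_0=a .
\end{equation}
Here $a_\gamma$ is a symbol whose order is lower than that of $a$ by at least $|\gamma|/2$. The dependence of $k$ on $z$ is only parametric in this computation. So the remainders gain powers of $r$, and everything is smooth in any further parameters.

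Second, let $k$ have compact support in $\zeta$, and let $u\in\E(\Sch')$. If $q_1$ is a finite point of $\WF(Ku)$, then there is $q_2\in\WF(u)\cap\supp k$ such that
\begin{equation}\label{WFK}
q_1=q_2,\quad\text{or $q_1$ and $q_2$ lie over one point of $C$ and have the same $\xi$.}
\end{equation}
Indeed, the kernel of $K$ decays rapidly in $|z-z'|$, off $C$ the symbol $k$ is an ordinary one, and different values of $\xi$ are separated by integration by parts in $w$.

Now let $Q=\Op(q)$, where $q$ is a classical symbol of order zero in $z$, supported over the interior of $\mathcal U$ and compactly supported in $\zeta$. Assume that $\kappa\ge\kappa_0$ and $|\eta|\ge\kappa_0$ on $\supp q$, for some $\kappa_0>0$. We take $\tau$ small and then $\ep$ small. How small will depend only on $q$ and the geometry, not on $V_0$ or $W$. Let $R_0=G+R'$ as in Lemma~\ref{lem:near}.

\begin{prop}\label{prop:coll}
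There are $B_\pm\in\Op\Sym^{0,-1}$ and $K=\Op(k)$, $k\in\Sym^{0,-2}$, with kernels supported in $\N(6\ep)^2$, such that:
\begin{enumerate}
\item Their symbols are supported in a compact set of $\zeta$ on which $\eta\ne0$. On $\supp k$ we have $\kappa\ge\kappa_0/2$ and $|\eta|\ge\kappa_0/2$.
\item $\phi P_0R'K=-\phi(P_0G-1)K$ is residual.
\item The operator $U=B_--R_0K-B_+GK$ satisfies
\begin{equation}\label{PU}
PU\equiv-WQ+B_-P_0-WR'K .
\end{equation}
\end{enumerate}
If $W$ is rapidly decreasing in $v$, one can take $B_\pm=0$, and $k$ smooth in $(1/r,y^\parallel,\zeta)$ with values in $\Sch(\RR^d_v)$.
\end{prop}

The proof uses three lemmas. We write $\cos(v,\eta)=v\cdot\eta/|v||\eta|$.

\begin{lemma}\label{lem:transport}
Let $\tilde q$ be a classical symbol of order zero, supported in the chart and in a compact set of $\zeta$ on which $\eta\ne0$. For small $\ep$ and either sign there is $B=\Op(b)$, $b\in\Sym_*^{-1}$, such that the symbol of
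$$
W\Op(\tilde q)+PB-BP_0\in\Op\Sym^{-2}_*
$$
is rapidly decreasing in $v$ where $\pm\cos(v,\eta)\ge-\frac12$. The support of $b$ lies over $\N(5\ep)$ and within $O(\ep)$ of $\supp\tilde q$, and $\|\hat B\|\le\frac12$.
\end{lemma}

\begin{proof}
Take the upper sign; for the lower one reverse time. We work in the region $\{\cos(v,\eta)\ge-\frac34,\ |v|\le10\ep r\}$, near $\supp\tilde q$. For $0\le t\le M\ep r$, with $M$ fixed and large, the flow has the form
$$
\exp(tH_p)(z,\zeta)=\big(z+t\,c_1,\ \zeta+(t/r)c_2\big),
$$
where $c_1$ and $c_2$ are smooth in $(t/r,z/r,\zeta)$. Moreover $\dot v=2\eta+O(\ep)$. Consequently
$$
|v(t)|\ge\tfrac13\big(|v|+2t|\eta|\big),\qquad \frac d{dt}\cos(v,\eta)=\frac{2|\eta|\big(1-\cos^2(v,\eta)\big)+O(\ep)}{|v|}.
$$
So trajectories leave the region only through $|v|=10\ep r$, and do so before time $M\ep r$.

Let $f\in\Sym_*^\mu$ in this region, with $\mu\le-2$, be supported in the set $\mathcal B$ of points whose forward trajectory meets $\supp(W\tilde q)$. Put
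$$
b_f=i\int_0^{M\ep r}f\circ\exp(tH_p)\,dt .
$$
Then $iH_pb_f=f$ and $\supp b_f\subset\mathcal B$. Since $\ang{v(t)}\sim\ang v+t$, the flow carries $r\pa_w$, $\ang v\pa_v$ and $\pa_\zeta$ to combinations of the same vector fields, with coefficients that stay bounded under their repeated application. Hence $b_f\in\Sym^{0,\mu+1}$. The field $w\cdot\pa_w$ annihilates $w/r$, and multiplies $t/r$ and $v/r$ by $-1$. So applying it to the integrand gives $(w\cdot\pa_wf)\circ\exp(tH_p)$, plus terms with an extra factor $O((t+|v|)/r)$. Both are $O(r^{-1/2}(\ang v+t)^{\mu+1/2})$, with derivatives. Thus $b_f\in\Sym_*^{\mu+1}$.

For $b\in\Sym_*^{\mu+1}$, the symbol of $P\Op(b)-\Op(b)P_0$ is $-iH_pb$ plus an asymptotic series of local terms in $\Sym_*^{\mu-1}$. Starting from $f=W\tilde q$, we remove the errors one order in $\ang v$ at a time and sum asymptotically. Finally we multiply by a cutoff in $\cos(v,\eta)$, equal to $1$ near $[-\frac12,1]$, and by a cutoff to $|v|\ge L$. The second cutoff changes $b$ only by an element of $\Sym_*^{-\infty}$, and it makes $\|\hat B\|=O(1/L)$.
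\end{proof}

Let $B_-$ be given by the lemma with $\tilde q=q$ and the lower sign. Let $B_+$ be given by the upper sign and a symbol $\tilde q$ which equals $1$ when $y$ is near the support of $q$, $|\eta|\ge\kappa_0/4$, and $\zeta$ lies in a large ball. Put
$$
W_+=W+PB_+-B_+P_0,\qquad W_-=WQ+PB_--B_-P_0 .
$$
The symbol of $W_+$ is rapidly decreasing in $v$ where $\tilde q=1$ and $\cos(v,\eta)\ge-\frac12$.

Call a symbol \emph{forward} if it is rapidly decreasing in $v$ where $\cos(v,\eta)\le\frac12$, and is supported over $\N(5\ep)$ with $(y^\parallel,\zeta)$ in a fixed small neighbourhood of the support of $q$. We choose this neighbourhood so that $\kappa,|\eta|\ge\kappa_0/2$ on it. Modulo a residual term, $W_-$ has a forward symbol.

Let $\hat R=(\hat H-\kappa^2-i0)^{-1}$ and $\hat R_0=(\Delta_v-\kappa^2-i0)^{-1}$.

\begin{lemma}\label{lem:model}
For $(y^\parallel,\xi)$ in the above neighbourhood, $N=1+\hat B_++\hat W_+\hat R_0$ acts on $\Sch(\RR^d)$ and has a right inverse there. Both depend smoothly on $(y^\parallel,\xi)$.
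\end{lemma}

\begin{proof}
Let $f\in\Sch(\RR^d)$. By Proposition~\ref{prop:rad}(1) and (2), the resolvent identity holds on $\A_0$. So $\hat Rf$ is smooth in the parameters with values in $\A_0$. By Proposition~\ref{prop:rad}(4) and elliptic regularity, $\hat Rf$ and its parameter derivatives have wavefront set in
$$
\Lambda=\{|\eta|=\kappa,\ v\cdot\eta\ge0\}.
$$
The same holds for $\hat R_0f$. Since $\hat W_+$ is microlocally trivial near $\Lambda$, the statement about $N$ follows.

The operator $1+\hat B_+$ is invertible on $L^2$, so its inverse is a pseudodifferential operator of the same class. From the definition of $W_+$,
$$
(\hat H-\kappa^2)(1+\hat B_+)=(1+\hat B_+)(\Delta_v-\kappa^2)+\hat W_+ .
$$
Put $u=(1+\hat B_+)^{-1}\hat Rf$, which again has wavefront set in $\Lambda$. Then
$$
m:=(\Delta_v-\kappa^2)u=(1+\hat B_+)^{-1}(f-\hat W_+u)
$$
is Schwartz, continuously in $f$ and smoothly in the parameters. Since $u\in\A_{-\kappa/2}$, we have $u=\hat R_0m$. Hence $Nm=f$.
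\end{proof}

The next lemma is the main point in the treatment of the tails. A wave emitted in the forward region never reaches the region where $W_+$ acts.

\begin{lemma}\label{lem:forward}
If $k\in\Sym^{m,\mu}$ is forward, then $W_+G\Op(k)\equiv\Op(k')$ with $k'\in\Sym^{m,-\infty}$. The symbol $k'$ is $O(r^{-\infty})$ off the $(y^\parallel,\zeta)$-support of $k$. If $k\in\Sym^{m,-\infty}$, then
\begin{equation}\label{leading}
k'-e^{-iv\cdot\eta}\hat W_+\hat R_0(e^{iv\cdot\eta}k)\in\Sym^{m-1/4,-\infty}.
\end{equation}
\end{lemma}

\begin{proof}
We have $k'=e^{-iz\cdot\zeta}W_+G(e^{iz\cdot\zeta}k)$. The contribution of $G_1$ lies in $\Sym^{m,-\infty}$ by the composition formula, since at every point either $k$ or the symbol of $W_+$ is rapidly decreasing in $v$.

For $G_2$, denote the variables of integration by $(w',v',\xi',\eta',t)$. In $(w',\xi')$ the phase has the single nondegenerate critical point $\xi'=\xi$, $w'=\pa_\xi S$. Stationary phase, with large parameter $r$, gives
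\begin{equation}\label{G2k}
G_2(e^{iz\cdot\zeta}k)=\frac i{(2\pi)^d}\int_0^\infty\!\!\!\iint e^{iS(t,z,\xi,\eta')-iv'\cdot(\eta'-\eta)}\,a\;dv'\,d\eta'\,dt .
\end{equation}
Here $a$ is a symbol of order $m$ in $(t,z)$ and of order $\mu$ in $v'$, with leading term $g_2(t,z,\xi,\eta')\,k(\pa_\xi S,v',\zeta)$. It is rapidly decreasing in $v'$ where $\cos(v',\eta)\le\frac12$. Because $|p|\le\tau^{1/2}$ on $\supp g_2$, we may assume that $|\eta'|\ge\kappa_0/3$ on $\supp a$.

Apply $W_+$ under the integral sign, using \eqref{action}, and multiply by $e^{-iz\cdot\zeta}$. The phase becomes
$$
(v-v')\cdot(\eta'-\eta)-t\tilde p,\qquad\text{where}\quad\pa_{\eta'}\tilde p=2\eta'+O(\tau+\ep).
$$
Since $\pa_zS=(\xi,\eta')+O(\tau)$, the new amplitude is rapidly decreasing in $v$ where $\cos(v,\eta')\ge-\frac13$. In the region $|\eta'-\eta|\le\kappa_0/50$ it is rapidly decreasing in $v'$ where $\cos(v',\eta')\le\frac13$. In the region $|\eta'-\eta|\ge\kappa_0/100$, integration by parts in $v'$ lowers its order in $v'$ as much as we wish. So for any $l$ we can split the amplitude into pieces, each of which has both of the following properties:
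\begin{itemize}
\item either $\cos(v,\eta')\le-\frac14$ on its support, or it has order $-l$ in $v$;
\item either $\cos(v',\eta')\ge\frac14$ on its support, or it has order $-l$ in $v'$.
\end{itemize}
When a piece decays in $v$ or $v'$, move the corresponding exponential into the amplitude. The derivative of the remaining phase in the direction $-\eta'/|\eta'|$ is then a sum of nonnegative terms. It is bounded below by a constant times the sum of $t$ and the lengths of those of $v,v'$ that remain in the phase. Higher derivatives of the phase in $\eta'$ are $O(t)$.

Integration by parts in $\eta'$ thus makes the integrand $O(r^m\ang{t,v,v'}^{-l'})$, with $l'$ as large as we wish. Applying $r\pa_w$, $\pa_v$ or $\pa_\zeta$ beforehand costs only powers of $\ang{t,v,v'}$. Hence $k'\in\Sym^{m,-\infty}$. For any $c>0$ the region $t+|v|\ge cr$ contributes $O(r^{-\infty})$, which gives the statement on supports.

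Now let $k\in\Sym^{m,-\infty}$. Write $O_m$ for a symbol of order $m$ in $w$ each of whose derivatives grows at most polynomially in $v$. In \eqref{G2k}, integration by parts against $e^{-it\tilde p}$ alone gives rapid decay in $t$ at the price of powers of $\ang v$. So we may Taylor expand in $t/r$ and $v/r$, and likewise in the symbol of $G_1$. We have $i\int_0^\infty e^{-itp}\,dt=(p-i0)^{-1}$, and \eqref{g1g2} gives $g_1+g_2(p-i0)^{-1}=(p-i0)^{-1}$. Therefore
$$
e^{-iw\cdot\xi}G(e^{iz\cdot\zeta}k)=\hat R_0(e^{iv\cdot\eta}k)+O_{m-1}.
$$
Replacing $W_+$ by $\hat W_+$ makes a further error $O_{m-1/2}$. So the left side of \eqref{leading} is $O_{m-1/2}$. It also lies in $\Sym^{m,-\infty}$, by the first part and Lemma~\ref{lem:model}. Taking the geometric mean of the two estimates proves \eqref{leading}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:coll}]
We solve
\begin{equation}\label{Keq}
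(1+B_++W_+G)K\equiv W_- .
\end{equation}
Let $K_0$ be an asymptotic sum, in powers of $\ang v^{-1}$, of $\sum_j(-B_+)^jW_-$. Its symbol is forward and lies in $\Sym^{0,-2}$. By Lemma~\ref{lem:forward}, $K_0$ solves \eqref{Keq} up to an error with symbol in $\Sym^{0,-\infty}$.

On symbols in $\Sym^{m,-\infty}$ the operator $1+B_++W_+G$ acts as $e^{-iv\cdot\eta}Ne^{iv\cdot\eta}$, modulo $\Sym^{m-1/4,-\infty}$. By Lemma~\ref{lem:model} we can lower the order of the error by $\frac14$ at each step, without enlarging its essential support in $(y^\parallel,\zeta)$. Cutting off such symbols to $\N(5\ep)$ has a residual effect. An asymptotic sum gives $K$, and (1) holds.

By \eqref{WFK} and (1), the points of $\Sigma$ in the left wavefront set of $K$ lie over $\N(5\ep)$ and have $|\eta|\ge\kappa_0/2$. A ray starting at such a point, with duration between $\tau r/2$ and $\tau r$, ends outside $\N(8\ep)$ if $\ep\ll\tau$. With Lemma~\ref{lem:near} this gives (2).

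It follows that $B_+P_0GK\equiv B_+K$. Therefore
\begin{gather*}
PB_-=W_--WQ+B_-P_0,\qquad PR_0K=K+WGK+WR'K,\\
PB_+GK\equiv(W_+-W)GK+B_+K .
\end{gather*}
Together with \eqref{Keq} these give \eqref{PU}.

If $W$ is rapidly decreasing, then $B_\pm=0$ already satisfy Lemma~\ref{lem:transport}, and $W_+=W$, $W_-=WQ$. The Taylor expansion in the proof of Lemma~\ref{lem:forward} can be carried to all orders. It shows that $WG$ preserves the symbols that are smooth in $1/r$ with values in $\Sch(\RR^d)$. So the iteration proceeds in integer powers of $1/r$.
\end{proof}

\section{The resolvent}\label{sec:res}

\begin{thm}\label{thm:res}
Let $V$ satisfy \eqref{V}, let $\lambda>0$, and let $\chi\in\Cinf(X)$ vanish near $C$. There is a real $V_0\in x^2\Cinf(X)$, equal to $V$ near $\supp\chi$, whose outgoing resolvent $R_0$ satisfies
\begin{equation}\label{main}
\chi R\chi=\chi R_0\chi+\sum_\alpha R_\alpha+R^\sharp,\qquad R^\sharp\in\E^2 .
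\end{equation}
The sum is over finitely many words $\alpha=(a_1,\dots,a_j)$, $j\ge1$. Each $R_\alpha$ is a finite sum of integrals
\begin{equation}\label{Ralpha}
(rr')^{-\frac{n-1}2}\int e^{i\Phi}\,b^{\frac k2-(j-1)\frac{n-1}2}\prod_{i=1}^j\ang{v_i}^{-2}\;a\;dz_1\cdots dz_j\,d\theta .
\end{equation}
Here $z_i=(w_i,v_i)$ are coordinates \eqref{coords} near $C_{a_i}$, $b=r(z_1)$, $\theta=(\theta_0,\dots,\theta_j)\in\RR^k$, and
$$
\Phi=\Phi_j(z,z_j,\theta_j)+\sum_{i=1}^{j-1}\Phi_i(z_{i+1},z_i,\theta_i)+\Phi_0(z',z_1,\theta_0),
$$
where each $\Phi_i$ is a nondegenerate phase of type (I) for $L_+$. The amplitude
$$
a=a(b/r,y,b/r',y',\theta;z_1,\dots,z_j)
$$
is supported where $\theta$ is bounded and $1\lesssim b\sim r(z_i)\lesssim\min(r,r')$. It stays bounded under any number of derivatives in its first five arguments and of the vector fields $b\,\pa_{w_i}$ and $\ang{v_i}\pa_{v_i}$.
\end{thm}

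On $\RR^n$ no variables $\theta$ are needed, and $\Phi$ is $\lambda$ times the length of the polygon $z',z_1,\dots,z_j,z$.

\begin{proof}
\emph{Choice of constants.} Take $\nu_0$ and $\Omega$ from Lemma~\ref{lem:rays}. Choose finitely many operators $Q_l$ as in Section~\ref{sec:coll}, in various charts, such that $Q=\sum Q_l$ is microlocally the identity near $\Omega$. Choose $\tau$ and then $\ep$ so small that Proposition~\ref{prop:coll} applies to each $Q_l$, that $\phi$ and $\chi$ have disjoint supports, and that each $\chi G_l\phi$ is residual. By compactness we may also assume that
\begin{equation}\label{choice}
\text{on $\T$ over $\supp\phi$:}\quad\nu>-\nu_0,\ \text{ and $Q=1$ microlocally where $\nu\le\nu_0$.}
\end{equation}
This fixes $V_0$ and $W$, and the operators $K_l$, $R_l'$ and $U_l$.

Write $R'_l=F_l+D_l$ and $\chi R_0\phi=F_0+D_0$ as in Lemma~\ref{lem:far}, with $\mathcal O$ small. By \eqref{WFK} and Proposition~\ref{prop:coll}(1), both $K_l$ and $K_l^t$ become residual when composed on the right with an operator microsupported in $\mathcal O$. Hence
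\begin{equation}\label{DK}
K_l:\E\to\Sch,\qquad K_lD_0^t\in\E(\Sch),\qquad D_lK_l:\E(\Sch')\to\E^2 .
\end{equation}

\emph{Iteration.} Define
$$
u_0=\phi R_0\chi=F_0^t+D_0^t,\qquad u_{j+1}=-\sum_l\phi R'_lK_lu_j .
$$
These lie in $\E(\Sch')$, and $u_j(\cdot,z')\in\E$ for each interior point $z'$. By Lemma~\ref{lem:far}, in which $\mathcal O$ is arbitrary, $\WF(u_0)$ is a compact subset of $\T\cup\Rad$. By \eqref{WFK}, \eqref{DK} and Lemma~\ref{lem:far}(3), the same holds for every $u_j$.

More precisely, each point of $\WF(u_{j+1})\setminus\Rad$ is obtained from a point of $\WF(u_j)\setminus\Rad$ by at most one break, followed by a ray with $t\ge\tau r/2$ that starts with $|\eta|\ge\kappa_0/2$. Along such a ray $\nu$ increases by a fixed positive amount. Hence $\WF(u_J)\subset\Rad$ for some $J$.

In the interior of $\{\phi=1\}$ we have $P_0u_0=0$. By Proposition~\ref{prop:coll}(2), each $P_0u_{j+1}$ agrees there with an element of $\E(\Sch)$. So the term $B_-P_0$ in \eqref{PU} maps every $u_j$ into $\E(\Sch)$. Summing \eqref{PU} over $l$ gives
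$$
P\sum_lU_lu_j=-Wu_j+W(1-Q)u_j+Wu_{j+1}\quad\text{modulo }\E(\Sch).
$$
Put $\mathbf u=\sum_{j<J}\sum_lU_lu_j$. Then $P\mathbf u=-Wu_0+f$, where
$$
f=\sum_{j<J}W(1-Q)u_j+Wu_J\quad\text{modulo }\E(\Sch).
$$
By \eqref{choice} and Proposition~\ref{prop:rad}(1) and (4),
$$
f\in\E(\A_{\nu_0}),\qquad u_0\in\E(\A_{-\nu_0}).
$$
Also $f=\phi f$, since $P\mathbf u$ is supported in $\N(6\ep)$.

\emph{The remainder.} For a test function $\psi$ we have $R_0\chi\psi\in\E$ and $PR_0\chi\psi=\chi\psi+WR_0\chi\psi$. By Proposition~\ref{prop:rad}(2),
\begin{equation}\label{resid}
R\chi=R_0\chi-RWu_0 .
\end{equation}
Likewise $RP\mathbf u=\mathbf u$, since $\mathbf u(\cdot,z')\in\E$. Therefore
\begin{equation}\label{onesided}
R\chi=R_0\chi+\mathbf u-Rf .
\end{equation}
Using $R^t=R$, \eqref{resid} and $f=\phi f$, we find
$$
\chi(z)(Rf)(z,z')=\big(f(\cdot,z'),\,(1-RW)u_0(\cdot,z)\big).
$$
By Proposition~\ref{prop:rad}(1) and (3), this lies in $\E^2$.

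\emph{The form of $\chi\mathbf u$.} We have $\chi B_\pm=0$ and $\chi G_lK_l\equiv0$. So by \eqref{DK}, $\chi U_lu_j=-\chi F_lK_lu_j$ modulo $\E^2$. Let $F^\flat_l$ be $F_l$ cut off to $\sigma\ge c$. If $c$ is small, the left differentials of the phases in $F_l-F_l^\flat$ lie in $\mathcal O$, so every $K_{l'}(F_l-F^\flat_l)$ is residual. By \eqref{DK}, modulo $\E(\Sch)$,
$$
K_{l'}u_0=K_{l'}F_0^t,\qquad K_{l'}u_{j+1}=-\sum_lK_{l'}F_l^\flat K_lu_j .
$$
Since $F_l:\Sch\to\E$, it follows that modulo $\E^2$ the kernel $\chi\mathbf u$ is the sum of the products
\begin{equation}\label{chain}
(-1)^j\,\chi F_{l_j}K_{l_j}F^\flat_{l_{j-1}}K_{l_{j-1}}\cdots F^\flat_{l_1}K_{l_1}F_0^t,\qquad1\le j\le J.
\end{equation}
Let $R_\alpha$ collect those products in which the chart $l_i$ lies at $C_{a_i}$ for each $i$. Apply each $K_{l_i}$ to the integrand of the factor on its right. By \eqref{action} the phase is unchanged, while the amplitude keeps its order in $r(z_i)$ and acquires order $-2$ in $v_i$. Writing out the remaining compositions gives \eqref{Ralpha}.
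\end{proof}

\begin{rem}\label{rem:overC}
In \eqref{onesided} there is no cutoff on the left, and $\nu_0$ may be taken arbitrarily close to $\lambda$. So the construction also describes $R\chi$ over $C$, modulo $\E(\A_{\nu_0})$.
\end{rem}

\section{Legendre structure and the spectral projections}\label{sec:leg}

Put $e_\alpha=\sum_i(d_{a_i}-1)/2$.

\begin{thm}\label{thm:leg}
Suppose that $V$ has rapidly decreasing interactions. Then each $R_\alpha$ in \eqref{main} may be taken to be a finite sum of integrals
\begin{equation}\label{conic}
\frac{e^{i\lambda(r+r')}}{(rr')^{\frac{n-1}2}}\int_0^\infty\!\!\!\int e^{ib\psi(\frac br,y,\frac b{r'},y',\vartheta)}\,b^{\frac{n+k'}2-e_\alpha}\,a\big(\tfrac1b,\tfrac br,y,\tfrac b{r'},y',\vartheta\big)\,d\vartheta\,\frac{db}b,
\end{equation}
with $\vartheta\in\RR^{k'}$, $\psi$ smooth, and $a$ smooth and compactly supported. The critical points of the phase correspond to broken rays with itinerary $\alpha$. If $C$ is non-focusing, and in particular if $h$ has sectional curvature at most one, then
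$$
R_\alpha\in I^{e_\alpha}(L_\alpha,\Ls).
$$
\end{thm}

\begin{proof}
By Proposition~\ref{prop:coll} and \eqref{action}, the amplitude in \eqref{Ralpha} is now smooth in $1/b$ and the $w_i/b$, with values in the Schwartz functions of $(v_1,\dots,v_j)$. A part of the integral whose amplitude is $O(b^{-\infty})$ lies in $\E^2$. So we may assume that all $|v_i|/b$ are small.

The difference $\Phi-\Phi|_{v_1=\dots=v_j=0}$ is smooth in $1/b$, and its derivatives grow polynomially in the $v_i$. Put its exponential into the amplitude and integrate out the $v_i$. Let $\vartheta$ consist of $\theta$ and the components of the $w_i/b$ other than $r(z_1)/b=1$. Then $k'=k+\sum(n-d_{a_i})-1$. The power of $b$, relative to $d\vartheta\,db/b$, is
$$
\frac k2-(j-1)\frac{n-1}2+\sum_i(n-d_{a_i})=\frac{n+k'}2-e_\alpha .
$$
This gives \eqref{conic}.

Write $b\psi=\Psi(x,y,x',y',\Theta)$, where $\Theta=(w_1,\dots,w_j,\theta)$. This function is smooth up to $x=0$ and $x'=0$. The equations $\pa_{\theta_i}\Psi=0$ say that consecutive points are joined by rays. If $x=0$ the last ray goes to infinity in the direction $y$, and similarly for the first ray if $x'=0$. The equations $\pa_{w_i}\Psi=0$ are the matching conditions at the vertices. The first leg starts over $\supp\chi$, so it does not lie in $Z$. By the matching conditions, no leg does. Thus critical points are broken rays, and the phase parametrizes part of $L_\alpha$.

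Assume now that $C$ is non-focusing. Since broken rays can be reversed, it suffices to work where $\sigma=r'/r$ is bounded. There $b/r=\sigma b/r'$, so \eqref{conic} has the form (II) with $e=e_\alpha$, and its part with $b/r'\ge c$ has the form (I). It remains to check nondegeneracy.

By homogeneity, nondegeneracy amounts to the following. At each critical point, the components of $\pa_\Theta\Psi$ must have independent differentials with respect to $\Theta$ together with
\begin{enumerate}
\item[(a)] $x,y,x',y'$, if $x>0$ and $x'>0$;
\item[(b)] $x',y'$, if $x=0$ and $x'>0$;
\item[(c)] $y'$, if $x=x'=0$.
\end{enumerate}
Cases (a) and (b) are the conditions on (I) for $\sigma>0$ and $\sigma=0$. Case (c) implies the condition on (II) for all $\sigma$.

By the symmetry of second derivatives, a linear relation among these differentials is a vector $\dot\Theta$ which annihilates $\pa_\Theta\Psi$ and the derivatives of $\Psi$ in the listed variables. Because $\dot\Theta$ annihilates $\pa_\Theta\Psi$, it is tangent to the critical manifold of each $\Phi_i$ and preserves the matching conditions. So it defines a broken Jacobi field.

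In cases (a) and (b), the initial point and covector of the first leg do not vary. In case (c), its initial direction $y'$ does not vary. Neither does $\pa_{y'}\Psi$, which up to sign is the limit at infinity of $r\mu$ along that leg. These data determine the leg, so $J=0$ on it in all three cases.

In case (a), $J=0$ on the last leg for the same reason. In cases (b) and (c), the limiting direction $y$ of the last leg is fixed. Along a ray, $y$ differs from its limit by $O(1/r)$, smoothly in the ray, so $J$ is bounded on that leg.

By Definition~\ref{def:nf}, $J=0$ on all legs. Hence all $\dot w_i$ vanish, and the covectors at the finite ends of the legs do not vary. Since each $\Phi_i$ is nondegenerate, it follows that $\dot\theta_i=0$. For a leg that reaches infinity, this uses the condition on (I) at $\sigma=0$. Thus $\dot\Theta=0$.
\end{proof}

\begin{rem}
For rapidly decreasing interactions, the leading term of the symbol of $K$ is $q\,e^{-iv\cdot\eta}(\hat V-\hat V\hat R\hat V)e^{iv\cdot\eta}$. So a vertex with incoming and outgoing normal momenta $\eta_-$ and $\eta_+$ contributes the factor
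$$
-\int e^{-iv\cdot\eta_+}(\hat V-\hat V\hat R\hat V)e^{iv\cdot\eta_-}\,dv
$$
to the leading amplitude of $R_\alpha$. Up to normalization this is the scattering amplitude of the subsystem, in agreement with the result of \cite{V1} for the scattering matrix. On $\RR^n$, the order in Theorem~\ref{thm:leg} is therefore attained wherever none of these amplitudes vanishes.
\end{rem}

\begin{rem}
For potentials with tails the subsystem amplitude is in general singular at $\eta_+=\eta_-$; see \cite{LOSZ}. Smooth amplitudes on $L_\alpha$ should then not be expected. The difference is confined to nearly forward scattering. Given $\delta>0$, split each symbol $k$ by a cutoff on its Fourier transform in $v$. One part changes the momentum by at most $\delta$, and the other lies in $\Sym^{0,-\infty}$. If all the factors $K_{l_i}$ in \eqref{chain} are of the second kind, the proof of Theorem~\ref{thm:leg} applies, with an amplitude that is conormal, rather than smooth, at $1/b=0$.
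\end{rem}

Finally, let $\spr(\lambda)=(2\pi i)^{-1}\big(R(\lambda^2+i0)-R(\lambda^2-i0)\big)$ be the spectral projection of $H$. Let $\spr_0(\lambda)$ be that of $\Delta+V_0$, which is a Legendre conic pair by \cite[Section 7]{HV1}.

\begin{cor}\label{cor:sp}
Under the hypotheses of Theorem~\ref{thm:res}, with $\chi$ real,
$$
\chi\spr(\lambda)\chi=\chi\spr_0(\lambda)\chi+\frac1{2\pi i}\sum_\alpha\big(R_\alpha-\overline{R_\alpha}\big)+\frac1{2\pi i}\big(R^\sharp-\overline{R^\sharp}\big).
$$
If the interactions are rapidly decreasing and $C$ is non-focusing, then $\chi\spr(\lambda)\chi$ is a finite sum of Legendre conic pairs on $\XXb$. Besides the two-body pair, those which occur are the $(L_\alpha,\Ls)$ and their images under the change of sign in the fibres. Their orders are $e_\alpha-\frac12$ at $L_\alpha$, $\frac{n-2}2$ at $\Ls$, and $\frac{n-1}2$ at the left and right boundaries.
\end{cor}

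\begin{proof}
Since $H$ is real, the kernel of $R(\lambda^2-i0)$ is the complex conjugate of that of $R(\lambda^2+i0)$. Now apply Theorems~\ref{thm:res} and~\ref{thm:leg}.
\end{proof}

\end{document}
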